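\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathbb D}
\newcommand{\cD}{\mathcal D}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Operator error estimates without boundary loss]{Homogenization of parabolic systems in a bounded domain: operator error estimates without boundary loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the exponential of a selfadjoint matrix elliptic operator with $\e$-periodic measurable coefficients, unbounded lower order terms, and the Dirichlet condition in a bounded $C^{1,1}$ domain in $\R^d$, $d\geqslant2$. Meshkova and Suslina approximated this exponential with error $O(\e)$ in the $(L_2\to L_2)$-norm and $O(\e^{1/2})$ in the $(L_2\to H^1)$-norm. Under the same assumptions, we construct approximations with errors $O(\e^2t^{-1}e^{-ct})$ and $O(\e t^{-1}e^{-ct})$. These orders in $\e$ are sharp, and they are the same as in the whole space. The approximations are built from the effective problem and one stationary boundary corrector. If the leading coefficients are H\"older continuous, the same accuracy is reached with cell and half-space problems only, so that no oscillating problem has to be solved in the domain. No convexity or Diophantine condition is imposed.
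\end{abstract}

\maketitle

\section*{Introduction}

This paper is about operator error estimates in periodic homogenization. Its starting point is the work \cite{MSu} of Yu.~M.~Meshkova and T.~A.~Suslina.

\subsection{Statement of the problem}
Throughout, $\OO\subset\R^d$, $d\geqslant2$, is a bounded domain with $C^{1,1}$ boundary, and $0<\e\leqslant1$. If $\psi$ is periodic, then $\psi^\e(x)=\psi(x/\e)$, and $\overline\psi$ is the mean value of $\psi$. Consider the matrix differential expression
\[
B_\e=b(\mathbf D)^*g^\e b(\mathbf D)+\sum_{j=1}^d\bigl(a_j^\e D_j+D_j(a_j^\e)^*\bigr)+Q^\e+\lambda Q_0^\e ,\qquad \mathbf D=-i\nabla,
\]
with coefficients as in \cite{MSu} (see Subsection~\ref{ss:op}). For $\varphi\in L_2(\OO;\mathbb C^n)$, let $u_\e(\cdot,t)=E_\e(t)\varphi$ solve
\begin{equation}\label{problem}
Q_0^\e\partial_tu_\e+B_\e u_\e=0\ \text{ in }\OO,\qquad u_\e|_{\partial\OO}=0,\qquad Q_0^\e u_\e(\cdot,0)=\varphi .
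\end{equation}
Let $E_0(t)$ be the solution operator of the effective problem, in which $Q_0^\e$ and $B_\e$ are replaced by $\overline{Q_0}$ and $B^0$. The main results of \cite{MSu} (Theorems 2.2 and 2.3 there) are the estimates
\begin{align}
\|E_\e(t)-E_0(t)\|_{L_2\to L_2}&\leqslant C\e(t+\e^2)^{-1/2}e^{-c_\flat t/2},\label{old1}\\
\|E_\e(t)-E_0(t)-\e\mathcal K_D(t;\e)\|_{L_2\to H^1}&\leqslant C(\e^{1/2}t^{-3/4}+\e t^{-1})e^{-c_\flat t/2},\label{old2}
\end{align}
where $\mathcal K_D$ is the usual periodic corrector. In $\R^d$, correctors give the orders $\e^2$ and $\e$ in these two norms. Our aim is to reach the same orders in $\OO$, up to the boundary and for all $\varphi\in L_2$.

\subsection{Main results}
We replace the periodic corrector by a matrix-valued function $X$ which vanishes on $\partial\OO$ and depends neither on $t$ nor on $\varphi$. Put
\[
Ju=u+\e X\,\DD S_\e Pu,\qquad T=J^*B_\e J-B^0,\qquad M=J^*Q_0^\e J-\overline{Q_0}.
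\]
Here $\DD u=(u,\nabla u)$, $P$ is an extension operator, and $S_\e$ is a smoothing operator. Starting from $w_0=E_0(t)J^*\varphi$, solve in succession the \emph{effective} problems
\begin{equation}\label{chain}
(\overline{Q_0}\partial_t+B^0)w_k=-(M\partial_t+T)w_{k-1},\qquad w_k|_{\partial\OO}=0,\qquad(\overline{Q_0}w_k+Mw_{k-1})|_{t=0}=0,
\end{equation}
and put $\mathcal E_N(t)\varphi=J(w_0+\dots+w_{N-1})$. We prove that, for all $t>0$,
\begin{align}
\|E_\e(t)-\mathcal E_{2N}(t)\|_{L_2\to L_2}&\leqslant C\e^2(t+\e^2)^{-1}e^{-c_\flat t/2},\label{new1}\\
\|E_\e(t)-\mathcal E_{N}(t)\|_{L_2\to H^1}&\leqslant C\e\,t^{-1/2}(t+\e^2)^{-1/2}e^{-c_\flat t/2}\label{new2}
\end{align}
in each of the following two cases.

$1^\circ$. The assumptions are those of \cite{MSu}, $X$ is the Dirichlet corrector of $\OO$, and $N=1$ (Theorem~\ref{thA}).

$2^\circ$. In addition, $g$ is H\"older continuous, $X$ is glued from the boundary layers in the half-spaces bounded by slightly shifted tangent planes of $\partial\OO$, and $N=2$ (Theorem~\ref{thB}).

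In the first case, one stationary oscillating problem in $\OO$ has to be solved. In the second case there is none, and the only equation solved in $\OO$ is the effective one. We do not know whether a construction of the second kind exists for merely measurable $g$.

The orders in $\e$ are sharp, and taking more terms does not improve them (Proposition~\ref{sharp}). The boundary layers cannot be omitted: with the periodic corrector alone, the $L_2$-error can be bounded below by $c\e^{3/2}$, whatever boundary condition is chosen for the non-oscillating term of order $\e$ (Proposition~\ref{need}).

\subsection{Operator error estimates. Survey}
In $\R^d$, the resolvent was approximated in the $(L_2\to L_2)$-norm with error $O(\e^2)$ by M.~Sh.~Birman and T.~A.~Suslina \cite{BSu}. For the exponential, the analog of \eqref{new1} is due to E.~S.~Vasilevskaya \cite{V} and, in the presence of lower order terms, to Yu.~M.~Meshkova \cite{M}. The analog of \eqref{new2} was found in \cite{Su}.

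In a bounded domain, the elliptic energy estimate has order $\e$ if one subtracts the exact boundary layer \cite{MSu2}. This layer has to be found anew for each right-hand side. Dirichlet correctors, which are independent of the data, were introduced by M.~Avellaneda and F.~Lin \cite{AL}. With their help, C.~Kenig, F.~Lin, and Z.~Shen \cite{KLS} proved an $H^1$-estimate of order $\e$ for scalar elliptic equations and for systems with H\"older coefficients; see \cite{Xu} for lower order terms. The closest parabolic result is that of W.~Wang \cite{W}. It is a pointwise expansion of the gradient of the heat kernel, with error $O(\e)$ up to a logarithm, for H\"older coefficients, $C^{2,1}$ domains, and no lower order terms.

The term of order $\e$ in $L_2$ is governed by a problem with oscillating boundary data; see S.~Moskow and M.~Vogelius \cite{MV}. For smooth coefficients and smooth strictly convex domains, this problem was homogenized in \cite{GM,AKMP,ShZ}. In that setting J.~Zhuge \cite{Z} obtained expansions of smooth solutions and of spectral projections with $L_2$-remainder $O(\e^{3/2-\kappa})$, $\kappa>0$, for $d\geqslant3$. Half-space layers with an arbitrary normal were studied by C.~Prange \cite{P}. We have not found an estimate of type \eqref{new1} for a bounded domain in the literature.

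\subsection{Method}
As in \cite{MSu}, we pass from the resolvent to the exponential by a contour integral. The energy estimate with the Dirichlet corrector adapts the argument of \cite{KLS} to rough coefficients and a large spectral parameter. Doubling the order by duality is a classical device; it was applied to operator estimates with correctors in \cite{Se,Pas}. Tangent half-spaces are the basic tool of \cite{GM,AKMP,ShZ}, and the effective operator serves as a preconditioner in \cite{AHKM}.

The terms in \eqref{chain} do not decrease in powers of $\e$, so we must explain why a fixed number of them is enough. The half-space layers, glued by a partition of unity which is itself corrected, differ from the Dirichlet corrector by a function that need not be small. The key point (Proposition~\ref{key}) is that the resulting error has the form $Jz+O(\e)$, where $z$ is bounded in $H^2$ and has zero Cauchy data on $\partial\OO$. One more effective problem removes such an error.

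\subsection{Plan of the paper}
The operators and the two correctors are defined in \S\ref{s1}. The resolvent is treated in \S\ref{s2}, and the main theorems are proved in \S\ref{s3}. In \S\ref{s4} we add a right-hand side to the equation, and \S\ref{s5} contains two examples. The lemmas on boundary layers are proved in the Appendix (\S\ref{s6}).

\subsection{Notation}
By $(\cdot,\cdot)$ and $\|\cdot\|$ we denote the inner product and the norm in $L_2(\OO)$, or in $L_2(\R^d)$ for functions given on $\R^d$. The first symbol also stands for the duality between $H^{-1}$ and $H^1_0$. We put $\partial_0=I$, so that $\DD u=(\partial_0u,\dots,\partial_du)$. Next, $\nu$ is the outer unit normal, $B(x,r)$ is a ball, and $\delta_\e(x)=\e+\dist(x,\partial\OO)$. Constants $c,C$ depend only on $\OO$ and on the bounds for the coefficients listed in Subsection~\ref{ss:op}. Where $g$ is assumed H\"older continuous, they also depend on its H\"older exponent and norm.

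\section{The operators and the correctors}\label{s1}

\subsection{The operator $B_\e$}\label{ss:op}
After a linear change of variables, the period lattice is $\mathbb Z^d$ and the cell is $\Omega=(-\frac12,\frac12)^d$. The assumptions of \cite{MSu} are as follows. We have $b(\mathbf D)=\sum_jb_jD_j$ with constant $(m\times n)$-matrices $b_j$, and $\operatorname{rank}b(\xi)=n$ for $0\ne\xi\in\R^d$. The matrix-valued functions $g,a_j,Q,Q_0$ are periodic, and $g,Q,Q_0$ are Hermitian. The matrices $g$ and $Q_0$ are bounded and uniformly positive definite. Finally, $a_j\in L_\rho(\Omega)$ with $\rho>d$, and $Q\in L_s(\Omega)$ with $s>d/2$. The constant $\lambda$ is chosen as in \cite{MSu}.

The form of $B_\e$ is $\mathfrak b_\e[u,v]=\sum_{j,k=0}^d(G_{jk}^\e\partial_ku,\partial_jv)$, where
\[
G_{jk}=b_j^*gb_k,\qquad G_{0k}=G_{k0}^*=-ia_k\quad(j,k\geqslant1),\qquad G_{00}=Q+\lambda Q_0 .
\]
Put $A=b(\mathbf D)^*gb(\mathbf D)$ and $A_\e=b(\mathbf D)^*g^\e b(\mathbf D)$. The form $\mathfrak a$ of $A$ satisfies $\mathfrak a[w,w]\geqslant c\|\nabla w\|^2$, both on $H^1(\R^d)$ and on the torus. The lower order terms are controlled by the weight $\omega=1+\sum_j|a_j|+|Q|^{1/2}$. By the Sobolev embedding, $\|\omega w\|_{L_2(B)}\leqslant C\|w\|_{H^1(B)}$ for unit balls $B$. Hence
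\begin{equation}\label{weight}
\|\omega^\e w\|\leqslant C(\|w\|+\e\|\nabla w\|),\qquad w\in H^1(\R^d).
\end{equation}

\subsection{The effective operator}
Let $\chi=(\chi_0,\dots,\chi_d)$ be the row of periodic $(n\times n)$-matrices of class $H^1(\Omega)$ determined by
\[
\sum_{j=1}^d\partial_j\widetilde G_{jk}=0,\qquad \widetilde G_{jk}:=G_{jk}+\sum_{l=1}^dG_{jl}\partial_l\chi_k,\qquad\overline{\chi_k}=0 .
\]
In the notation of \cite{MSu}, $\chi\DD u=\Lambda b(\mathbf D)u+\widetilde\Lambda u$. Let $G^0$ be the mean value of $\widetilde G=(\widetilde G_{jk})_{j,k=0}^d$. The effective expression $B^0$ has the form $\mathfrak b^0[u,v]=(G^0\DD u,\DD v)$. Its principal part and the corresponding form are denoted by $A^0$ and $\mathfrak a^0$. We use two facts from \cite[\S1]{MSu}. First, for $u\in H^1_0(\OO)$, both $\mathfrak b_\e[u,u]$ and $\mathfrak b^0[u,u]$ are comparable with $\|u\|^2_{H^1}$, and with a constant $c_\flat>0$ we have
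\begin{equation}\label{lower}
\mathfrak b_\e[u,u]\geqslant c_\flat(Q_0^\e u,u),\qquad\mathfrak b^0[u,u]\geqslant c_\flat(\overline{Q_0}u,u).
\end{equation}
Second, $\|u\|_{H^2}\leqslant C\|B^0u\|$ whenever $u\in H^1_0(\OO)$ and $B^0u\in L_2(\OO)$.

The block rows of $\widetilde G-G^0$ can be written as
\begin{equation}\label{flux}
\widetilde G_j-G^0_j=\sum_{l=1}^d\partial_l\sigma_{jl}\quad(0\leqslant j\leqslant d),\qquad\sigma_{jl}=-\sigma_{lj}\quad(j,l\geqslant1),
\end{equation}
with periodic $\sigma_{jl}\in L_2(\Omega)$. Indeed, put $p_j=\Delta^{-1}(\widetilde G_j-G_j^0)$ on the torus. Take $\sigma_{jl}=\partial_lp_j-\partial_jp_l$ for $j\geqslant1$, and $\sigma_{0l}=\partial_lp_0$. Here $\widetilde G_0\in H^{-1}$, because $|\widetilde G_0|\leqslant C\omega(\omega+|\nabla\chi|)$.

\subsection{The smoothing operator}
We fix an extension operator $P$ which is bounded from $H^k(\OO)$ to $H^k(\R^d)$ for all $k\geqslant0$. Let $S_\e$ be the square of the Steklov smoothing, that is, the convolution with $\e^{-d}\mathsf s(x/\e)$, where $\mathsf s(y)=\prod_j(1-|y_j|)_+$. Then $\|S_\e v-v\|\leqslant C\e\|\nabla v\|$. For a function $\Psi$ on $\OO$, the Cauchy inequality and the Fubini theorem give
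\begin{equation}\label{smooth}
\|\Psi S_\e v\|+\e\|\Psi\nabla S_\e v\|\leqslant C\|\langle\Psi\rangle v\|,\qquad\langle\Psi\rangle(x)^2:=\e^{-d}\int_{\OO\cap B(x,\sqrt d\,\e)}|\Psi|^2 .
\end{equation}

\subsection{Boundary layers}
The next three lemmas are proved in \S\ref{s6}.

\begin{lemma}\label{layer}
Let $\cD$ be a half-space or the domain $\e^{-1}\OO$. There is a unique $X[\cD]\in H^1_{\rm loc}(\R^d)$ vanishing outside $\cD$ and such that $\Theta=\chi-X[\cD]$ satisfies $A\Theta=0$ in $\cD$ and $\sup_y\|\Theta\|_{L_2(B(y,1))}<\infty$. With $\delta(y)=\dist(y,\R^d\setminus\cD)$, we have
\[
\|\Theta\|_{L_2(B(y,1))}+(1+\delta(y))\|\nabla\Theta\|_{L_2(B(y,1))}\leqslant C,\qquad y\in\R^d .
\]
If $g$ is H\"older continuous, then $|\chi_k|+|\nabla\chi_k|+|\Theta_k|+(1+\delta)|\nabla\Theta_k|\leqslant C$ a.e. for $k=1,\dots,d$.
\end{lemma}

We write $X_\e[U](x)=X[\e^{-1}U](x/\e)$. Choose $r_0>0$ so that $\OO$ has interior and exterior tangent balls of radius $2r_0$ at each boundary point. For $x_0\in\partial\OO$, put
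\[
H(x_0)=\{x:\ (x-x_0)\cdot\nu(x_0)<-\e^2/(4r_0)\}.
\]
The shift ensures that $H(x_0)\cap B(x_0,\e)\subset\OO$.

\begin{lemma}\label{compare}
Let $g$ be H\"older continuous, and let $x_0\in\partial\OO$. Let $e$ consist of the blocks $k=1,\dots,d$ of $X_\e[\OO]-X_\e[H(x_0)]$. Then for all $x\in\R^d$ and $R\geqslant1$
\[
|e(x)|\leqslant C\e^{-1/2}(\e+|x-x_0|),\qquad\int_{B(x_0,R\e)}|\nabla e|^2\leqslant C(R)\,\e^{d-1}.
\]
\end{lemma}

Denote $\nabla_\e v=\nabla v+\sum_{k=1}^d(\nabla\chi_k)^\e\partial_kv$.

\begin{lemma}\label{interior}
There is $C_1=C_1(d)$ such that, if $r\geqslant C_1\e$ and $A_\e w=0$ in $B(x,2r)$, then
\[
\|\nabla^2S_\e w\|_{L_2(B(x,r))}+\e^{-1}\|\nabla w-\nabla_\e S_\e w\|_{L_2(B(x,r))}\leqslant Cr^{-2}\|w\|_{L_2(B(x,2r))}.
\]
\end{lemma}

\subsection{The two correctors}
The \emph{Dirichlet corrector} is $X_D=X_\e[\OO]$. In other words, $X_D\in H^1_0(\OO)$ and $A_\e(\chi^\e-X_D)=0$.

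The second corrector is defined only for H\"older continuous $g$. Take a Whitney covering of $\overline\OO$ stopped at the scale $\e$. It consists of balls $B_j=B(y_j,r_j)$ with $y_j\in\OO$ and $r_j=\delta_\e(y_j)/10$, such that the doubled balls $2B_j$ have bounded overlap. Take $\phi_j\in C_0^\infty(B_j)$ with $\sum_j\phi_j=1$ in $\OO$ and $|\nabla^k\phi_j|\leqslant Cr_j^{-k}$, $k\leqslant2$. Let $x_j$ be a boundary point nearest to $y_j$, and let $H_j=H(x_j)$. The \emph{half-space corrector} is
\begin{equation}\label{XH}
X_H=\sum_j\Phi_jX_\e[H_j],\qquad\Phi_j=\phi_j\mathbf 1_n+\e\sum_{k=1}^d\chi_k^\e\,\partial_k\phi_j .
\end{equation}
Note that $\sum_j\Phi_j=\mathbf 1_n$ in $\OO$ and $|\Phi_j|+r_j|\nabla\Phi_j|\leqslant C$. Each $B_j$ lies in $\OO$ or in $B(x_j,\e)$. Therefore $X_H\in H^1_0(\OO)$.

For $X=X_D$ or $X=X_H$, put
\[
Ju=u+\e X\DD S_\e Pu,\qquad\Theta=(\chi^\e-X)|_\OO .
\]
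When the choice matters, we write $J_D,\Theta_D$ or $J_H,\Theta_H$.

\begin{lemma}\label{Jlemma}
For both correctors, $J$ maps $H^1_0(\OO)$ into itself, and
\begin{gather}
\|\omega^\e\Theta S_\e v\|+\|\delta_\e(\nabla\Theta)S_\e v\|\leqslant C\|v\|,\qquad v\in L_2(\R^d),\label{J1}\\
\|\nabla(\Theta S_\e v)\|\leqslant C\|v\|_{H^1},\qquad v\in H^1(\R^d),\quad v|_{\partial\OO}=0,\label{J2}\\
\|Ju\|\leqslant C\|u\|,\qquad\|Ju\|_{H^1}\leqslant C\|u\|_{H^1},\qquad\|Ju-u\|\leqslant C\e\|u\|_{H^1}.\label{J3}
\end{gather}
\end{lemma}

\begin{proof}
We have $\Theta_H=\sum_j\Phi_j(\chi^\e-X_\e[H_j])$, and $\e+\dist(\cdot,\R^d\setminus H_j)\geqslant cr_j$ on $B_j$. So, in both cases, Lemma~\ref{layer} gives $\langle\omega^\e\Theta\rangle+\delta_\e\langle\nabla\Theta\rangle\leqslant C$. In particular, $\langle X\rangle+\e\langle\nabla X\rangle\leqslant C$. Now all the estimates follow from \eqref{smooth}. For \eqref{J2}, we also use the Hardy inequality $\|v/\delta_\e\|\leqslant C\|v\|_{H^1}$ on both sides of $\partial\OO$. Finally, $Ju-u\in H^1_0$ for $u\in H^1$, since $X\in H^1_0$ and $\DD S_\e Pu$ is Lipschitz.
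\end{proof}

\section{Approximation of the generalized resolvent}\label{s2}

\subsection{The result}
Let $\Pi=\{\zeta\in\mathbb C:\operatorname{Re}\zeta\leqslant|\operatorname{Im}\zeta|+c_\flat/2\}$. For $\zeta\in\Pi$, put $\mu=1+|\zeta|^{1/2}$ and
\[
\|u\|_{1,\zeta}=\|\nabla u\|+\mu\|u\|,\qquad\|u\|_{2,\zeta}=\|u\|_{H^2}+\mu\|u\|_{H^1}+\mu^2\|u\| .
\]
Let $\|\cdot\|_{-1,\zeta}$ be the norm in $H^{-1}(\OO)$ dual to $\|\cdot\|_{1,\zeta}$, so that $\|f\|_{-1,\zeta}\leqslant\mu^{-1}\|f\|$. Consider $L=B_\e-\zeta Q_0^\e$ and $L_0=B^0-\zeta\overline{Q_0}$ as operators from $H^1_0$ to $H^{-1}$. For $s\geqslant c_\flat$ we have $|s-\zeta|\geqslant c(s+|\zeta|)$. Hence \eqref{lower} implies $|(Lw,w)|\geqslant c\|w\|_{1,\zeta}^2$, and the same holds for $L_0$. Thus $L$, $L_0$, and their inverses $R_\e$, $R_0$ are uniformly bounded with respect to the norms $\|\cdot\|_{\pm1,\zeta}$. By the $H^2$-estimate,
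\begin{equation}\label{H2}
c\|u\|_{2,\zeta}\leqslant\|L_0u\|\leqslant C\|u\|_{2,\zeta},\qquad u\in H^2\cap H^1_0 .
\end{equation}
By \eqref{J3}, $J$ is uniformly bounded in $\|\cdot\|_{1,\zeta}$, and $J^*$ is uniformly bounded in $\|\cdot\|_{-1,\zeta}$. Define
\[
T(\zeta)=J^*LJ-L_0=T-\zeta M,\qquad\mathcal R_N(\zeta)=J\sum_{k=0}^{N-1}\bigl(-R_0T(\zeta)\bigr)^kR_0J^* .
\]

\begin{theorem}\label{res}
Let $J=J_D$ and $N=1$, or let $g$ be H\"older continuous, $J=J_H$, and $N=2$. Then for $\zeta\in\Pi$ and $f\in L_2(\OO;\mathbb C^n)$
\begin{align}
\|(R_\e-\mathcal R_N)f\|_{1,\zeta}&\leqslant C\min\{\e,\mu^{-1}\}\|f\|,\label{res1}\\
\|(R_\e-\mathcal R_{2N})f\|&\leqslant C\min\{\e,\mu^{-1}\}^2\|f\|.\label{res2}
\end{align}
Estimate \eqref{res1} also holds with $J_DR_0$ in place of $\mathcal R_N$.
\end{theorem}

\subsection{The residual of the Dirichlet corrector}

\begin{proposition}\label{residual}
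For $u\in H^2\cap H^1_0$ and $\zeta\in\Pi$ we have $\|LJ_Du-L_0u\|_{-1,\zeta}\leqslant C\e\|u\|_{2,\zeta}$.
\end{proposition}

\begin{proof}
Let $\|u\|_{2,\zeta}=1$, and let $w\in C_0^\infty(\OO)$ with $\|w\|_{1,\zeta}=1$. Put $F=(F_0,\dots,F_d)=S_\e\DD Pu$ and $U=u+\e\chi^\e F$. Then $J_Du=U-\e\Theta F$ with $\Theta=\Theta_D$.

\emph{The periodic part.} By \eqref{weight} and \eqref{smooth},
\[
\|\omega^\e(U-F_0)\|+\sum_{k=1}^d\|\partial_kU-F_k-(\partial_k\chi)^\e F\|+\|\DD u-F\|\leqslant C\e .
\]
Hence $\mathfrak b_\e[U,w]-\mathfrak b^0[u,w]=((\widetilde G^\e-G^0)F,\DD w)+O(\e)$. By \eqref{flux}, the inner product on the right equals
\[
-\e\sum_{j,l=1}^d(\sigma_{jl}^\e\partial_lF,\partial_jw)-\e\sum_{l=1}^d\bigl((\sigma_{0l}^\e\partial_lF,w)+(\sigma_{0l}^\e F,\partial_lw)\bigr),
\]
which is $O(\e)$ by \eqref{smooth}.

\emph{The layer.} We show that $|\mathfrak b_\e[\Theta F,w]|\leqslant C$. The terms without derivatives of $\Theta$ do not exceed
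$C(\|\Theta\nabla F\|+\|\omega^\e\Theta F\|)(\|\nabla w\|+\|\omega^\e w\|)\leqslant C$.
Since $A_\e\Theta=0$, the remaining terms are
\[
\sum_{j=0}^d\sum_{k=1}^d(G_{jk}^\e(\partial_k\Theta)F,\partial_jw)=\sum_{k=1}^d(G_{0k}^\e(\partial_k\Theta)F,w)-\sum_{j,k=1}^d(G_{jk}^\e(\partial_k\Theta)\partial_jF,w).
\]
By \eqref{J1}, this is at most $C\|\omega^\e w/\delta_\e\|$ in absolute value. By \eqref{weight} and the Hardy inequality, $\|\omega^\e w/\delta_\e\|\leqslant C(\|w/\delta_\e\|+\|\nabla w\|)\leqslant C$.

\emph{The terms with $\zeta$.} Write $Q_0-\overline{Q_0}=\Delta p$ with periodic $p$. Then $\nabla p\in L_\infty$. Integrating by parts and using \eqref{J3}, we get
\[
|\zeta(Q_0^\e J_Du-\overline{Q_0}u,w)|\leqslant C\e\mu^2\bigl(\|u\|_{H^1}\|w\|+\|u\|\|\nabla w\|\bigr)\leqslant C\e.\qedhere
\]
\end{proof}

\subsection{Comparison of the two correctors}

\begin{proposition}\label{key}
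Let $g$ be H\"older continuous, $\zeta\in\Pi$, and $\e\mu\leqslant1$.

$1^\circ$. If $z\in H^2_0(\OO)$, then $\|(J_D-J_H)z\|_{1,\zeta}\leqslant C\e\|z\|_{2,\zeta}$.

$2^\circ$. For each $u\in H^2\cap H^1_0$ there is $z\in H^2_0(\OO)$ such that
\[
\|z\|_{2,\zeta}\leqslant C\|u\|_{2,\zeta},\qquad\|(J_D-J_H)u-J_Hz\|_{1,\zeta}\leqslant C\e\|u\|_{2,\zeta}.
\]
\end{proposition}

\begin{proof}
We have $X_D-X_H=\Theta_H-\Theta_D$. For $z\in H^2_0$, the function $\DD Pz$ vanishes on $\partial\OO$. So $1^\circ$ follows from \eqref{J2} and \eqref{J3}.

To prove $2^\circ$, let $\|u\|_{2,\zeta}=1$ and $F=S_\e\nabla Pu$. Then $\|F\|_{H^1}+\mu\|F\|\leqslant C$. Until the end of the proof, $O(\cdot)$ refers to the norm in $L_2(\OO)$.

\emph{Step 1. Freezing $F$.} Let $e_j$ consist of the blocks $1,\dots,d$ of $X_D-X_\e[H_j]$. Since $Pu$ vanishes on $\partial\OO$, estimate \eqref{J2} applies to the block with index $0$. Hence
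\[
\nabla(J_D-J_H)u=\e\nabla\sum_j\Phi_je_jF+O(\e).
\]
By Lemmas~\ref{layer} and \ref{compare},
\begin{equation}\label{ej}
|e_j|\leqslant C\min\{1,\e^{-1/2}r_j\}\ \text{ on }2B_j,\qquad|\nabla e_j|\leqslant Cr_j^{-1}\ \text{ on }B_j .
\end{equation}
Let $F^{(j)}$ be the mean value of $F$ over $B_j$, and put $v_j=\e e_jF^{(j)}$. By \eqref{ej} and the Poincar\'e inequality, $\|\nabla(\Phi_je_j(F-F^{(j)}))\|\leqslant C\|\nabla F\|_{L_2(B_j)}$. Therefore
\begin{equation}\label{frozen}
\nabla(J_D-J_H)u=\sum_j\nabla(\Phi_jv_j)+O(\e).
\end{equation}
Put $\tau_j^2=\e r_j^{d-2}|F^{(j)}|^2$. The integral of $|F|^2$ over the $r$-neighborhood of $\partial\OO$ is at most $Cr\|F\|_{H^1}^2$. Using this for $r=2^k\e$, $k\geqslant0$, we obtain
\begin{equation}\label{tau}
\sum_j\tau_j^2\leqslant C\e\int_{\R^d}\delta_\e^{-2}|F|^2\leqslant C .
\end{equation}

\emph{Step 2. Small balls.} Fix $C_2\geqslant C_1$ so that $r_j\geqslant C_2\e$ implies $2B_j\subset\OO\cap H_j$. If $r_j<C_2\e$, then Lemma~\ref{compare} gives
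\[
\|\nabla(\Phi_jv_j)\|^2\leqslant C\e^{d+1}|F^{(j)}|^2\leqslant C\e^2\tau_j^2 .
\]
By \eqref{tau} and bounded overlap, these balls contribute $O(\e)$ to \eqref{frozen}.

\emph{Step 3. Large balls.} Let $r_j\geqslant C_2\e$. Then $A_\e v_j=0$ in $2B_j$. By \eqref{ej} and the Caccioppoli inequality,
\begin{equation}\label{vj}
r_j^{-2}\|v_j\|_{L_2(2B_j)}+r_j^{-1}\|\nabla v_j\|_{L_2(\frac32B_j)}\leqslant C\tau_j .
\end{equation}
Put $z_j=\phi_jS_\e v_j$, and let $z$ be the sum of the $z_j$ over the large balls. By Lemma~\ref{interior} and \eqref{vj}, $\|z_j\|_{H^2}\leqslant C\tau_j$. So $z\in H^2_0(\OO)$ and $\|z\|_{H^2}\leqslant C$. Since $|e_j|\leqslant C$, we also have
\begin{equation}\label{zL2}
\|z\|\leqslant C\e\|F\|\leqslant C\e\mu^{-1}\leqslant C\mu^{-2}.
\end{equation}
By interpolation, $\|z\|_{2,\zeta}\leqslant C$. Next, \eqref{XH} and \eqref{vj} give
\[
\nabla(\Phi_jv_j)=\phi_j\nabla v_j+\Bigl(\nabla\phi_j+\sum_{k=1}^d(\nabla\chi_k)^\e\partial_k\phi_j\Bigr)v_j+O(\e\tau_j).
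\]
In the first term, we replace $\nabla v_j$ by $\nabla_\e S_\e v_j$, using Lemma~\ref{interior}. In the second, we replace $v_j$ by $S_\e v_j$, using \eqref{vj}. Both errors are $O(\e\tau_j)$ and are supported in $B_j$. By the Leibniz rule, the resulting expression is $\nabla_\e z_j$. Summation yields
\begin{equation}\label{twoscale}
\nabla(J_D-J_H)u=\nabla_\e z+O(\e).
\end{equation}

\emph{Step 4. Conclusion.} We have $J_Hz=z+\e(\chi^\e-\Theta_H)S_\e\DD Pz$. By \eqref{J2} and \eqref{smooth},
\[
\nabla J_Hz=\nabla z+\sum_{k=0}^d(\nabla\chi_k)^\e S_\e\partial_kPz+O(\e).
\]
The term with $k=0$ is $O(\e)$, by \eqref{smooth} and \eqref{zL2}. For $k\geqslant1$ the function $\nabla\chi_k$ is bounded, so $S_\e$ can be removed with error $O(\e)$. Thus $\nabla J_Hz=\nabla_\e z+O(\e)$, and \eqref{twoscale} gives the required bound for the gradient. Finally, $\mu\|(J_D-J_H)u\|+\mu\|J_Hz\|\leqslant C\e$, by \eqref{J3} and \eqref{zL2}.
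\end{proof}

\subsection{Proof of Theorem~\ref{res}}
The operator $Z=I-JR_0J^*L$ is uniformly bounded in the norm $\|\cdot\|_{1,\zeta}$. Since $(I-Z)R_\e=JR_0J^*$ and $ZJ=-JR_0T(\zeta)$, we have
\begin{equation}\label{Z}
R_\e-\mathcal R_k=Z^kR_\e,\qquad k\geqslant1 .
\end{equation}
Let $\|f\|=1$. Then $\|Z^kR_\e f\|_{1,\zeta}\leqslant C_k\mu^{-1}$ for $k\geqslant0$, and $\|J_DR_0f\|_{1,\zeta}\leqslant C\mu^{-1}$. So, in proving \eqref{res1}, we may assume that $\e\mu\leqslant1$. Below, $O(\e)$ refers to the norm $\|\cdot\|_{1,\zeta}$.

By Proposition~\ref{residual} and \eqref{H2},
\begin{equation}\label{first}
R_\e f=J_DR_0f+O(\e).
\end{equation}
This is the last assertion of the theorem. By \eqref{J3} and duality, $\|(J^*-I)f\|_{-1,\zeta}\leqslant C\e$. Hence
\begin{equation}\label{second}
ZR_\e f=R_\e f-JR_0J^*f=(J_D-J)R_0f+O(\e).
\end{equation}
For $J=J_D$, this proves \eqref{res1}.

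Now let $J=J_H$. Let $z$ correspond to $u=R_0f$ as in Proposition~\ref{key}($2^\circ$), and put $f_1=L_0z$. Then $\|f_1\|\leqslant C$. From \eqref{second}, both parts of Proposition~\ref{key}, and \eqref{first} for $f_1$, we get
\[
ZR_\e f=J_Hz+O(\e)=J_Dz+O(\e)=R_\e f_1+O(\e).
\]
We apply $Z$ and use \eqref{second} for $f_1$ together with Proposition~\ref{key}($1^\circ$):
\[
Z^2R_\e f=(J_D-J_H)z+O(\e)=O(\e).
\]
This proves \eqref{res1} in the second case.

Finally, put $V(\zeta)=R_\e(\zeta)-\mathcal R_N(\zeta)$. By the definition of $\mathcal R_N$, we have $V(\zeta)^*=V(\zeta^*)$, where $\zeta^*\in\Pi$ is the complex conjugate of $\zeta$. By \eqref{Z}, $R_\e-\mathcal R_{2N}=VLV$. Therefore
\[
|((R_\e-\mathcal R_{2N})f,h)|=|(LV(\zeta)f,V(\zeta^*)h)|\leqslant C\|V(\zeta)f\|_{1,\zeta}\|V(\zeta^*)h\|_{1,\zeta},
\]
and \eqref{res2} follows from \eqref{res1}.\qed

\section{Approximation of the operator exponential. Main results}\label{s3}

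Let $\gamma=\partial\Pi$, oriented positively around $[c_\flat,\infty)$. As in \cite[\S2]{MSu},
\[
E_\e(t)=-\frac1{2\pi i}\int_\gamma e^{-\zeta t}R_\e(\zeta)\,d\zeta,\qquad t>0,
\]
and $E_0(t)$ is expressed through $R_0$ in the same way. We define
\begin{equation}\label{EN}
\mathcal E_N(t)=-\frac1{2\pi i}\int_\gamma e^{-\zeta t}\mathcal R_N(\zeta)\,d\zeta .
\end{equation}
This is the precise meaning of \eqref{chain}, since the Laplace transformation turns those problems into $L_0\widehat w_0=J^*\varphi$ and $L_0\widehat w_k=-T(\zeta)\widehat w_{k-1}$.

\begin{theorem}\label{thA}
Let $\OO\subset\R^d$, $d\geqslant2$, be a bounded $C^{1,1}$ domain, and let the coefficients be as in Subsection~\ref{ss:op}. Define $\mathcal E_N$ by \eqref{EN} with $J=J_D$. Then for $0<\e\leqslant1$ and $t>0$
\begin{align*}
\|E_\e(t)-\mathcal E_2(t)\|_{L_2(\OO)\to L_2(\OO)}&\leqslant C\e^2(t+\e^2)^{-1}e^{-c_\flat t/2},\\
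\|E_\e(t)-\mathcal E_1(t)\|_{L_2(\OO)\to H^1(\OO)}&\leqslant C\e\,t^{-1/2}(t+\e^2)^{-1/2}e^{-c_\flat t/2}.
\end{align*}
In the second estimate, $\mathcal E_1(t)$ may be replaced by $J_DE_0(t)=E_0(t)+\e X_D\DD S_\e PE_0(t)$.
\end{theorem}

\begin{theorem}\label{thB}
In the setting of Theorem~\ref{thA}, let $g$ be H\"older continuous. Define $\mathcal E_N$ by \eqref{EN} with $J=J_H$, that is, with the half-space corrector \eqref{XH}. Then for $0<\e\leqslant1$ and $t>0$
\begin{align*}
\|E_\e(t)-\mathcal E_4(t)\|_{L_2(\OO)\to L_2(\OO)}&\leqslant C\e^2(t+\e^2)^{-1}e^{-c_\flat t/2},\\
\|E_\e(t)-\mathcal E_2(t)\|_{L_2(\OO)\to H^1(\OO)}&\leqslant C\e\,t^{-1/2}(t+\e^2)^{-1/2}e^{-c_\flat t/2}.
\end{align*}
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thA} and \ref{thB}]
The operator functions $R_\e$, $R_0$, $\mathcal R_N$ are analytic and bounded on $\Pi$. So we may replace $\gamma$ by $\gamma_t=\gamma-t^{-1}\subset\Pi$. On $\gamma_t$ we have $|\zeta-c_\flat/2|\geqslant(2t)^{-1}$, whence $\mu^{-2}\leqslant Ct$. Also
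\[
\int_{\gamma_t}|e^{-\zeta t}|\,|d\zeta|\leqslant Ct^{-1}e^{-c_\flat t/2}.
\]
By Theorem~\ref{res}, the two errors do not exceed $C\min\{\e^2,t\}\,t^{-1}e^{-c_\flat t/2}$ and $C\min\{\e,t^{1/2}\}\,t^{-1}e^{-c_\flat t/2}$, respectively.
\end{proof}

\begin{remark}
The flux $g^\e b(\mathbf D)u_\e$ is approximated in $L_2$ with the same error as $u_\e$ in $H^1$. The function $J_Du_0$, where $u_0=E_0(t)\varphi$, differs from the usual first order approximation by $\e\Theta_DS_\e\DD Pu_0$. Thus this single term accounts for the summand $\e^{1/2}t^{-3/4}$ in \eqref{old2}.
\end{remark}

\section{The nonhomogeneous equation}\label{s4}

Let $u_\e$ solve \eqref{problem} with $\varphi=0$ and with a right-hand side $f\in\mathfrak H:=L_2((0,\infty);L_2(\OO))$. Let $w_0$ solve the effective problem with zero initial data and right-hand side $J^*f$. Define $w_k$ by \eqref{chain}, again in the sense of the Laplace transformation, and put $U_N=J(w_0+\dots+w_{N-1})$.

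\begin{theorem}
For $J$ and $N$ as in Theorem~\ref{res}, we have
\[
\|u_\e-U_{2N}\|_{\mathfrak H}\leqslant C\e^2\|f\|_{\mathfrak H},\qquad\|u_\e-U_N\|_{L_2((0,\infty);H^1(\OO))}\leqslant C\e\|f\|_{\mathfrak H}.
\]
\end{theorem}

\begin{proof}
The transform of $u_\e-U_k$ is $(R_\e(\zeta)-\mathcal R_k(\zeta))\widehat f(\zeta)$, where $\widehat f(\zeta)=\int_0^\infty e^{\zeta t}f\,dt$. Since $i\R\subset\Pi$, it suffices to combine Theorem~\ref{res} with the Plancherel theorem.
\end{proof}

\section{Examples. Sharpness of the results}\label{s5}

In this section $\OO$ is the unit disk in $\R^2$, $n=1$, $b(\mathbf D)=\mathbf D$, $a_j=0$, and $Q_0=1$. In both examples $B^0=-\Delta+\lambda$. Let $\lambda_1$ be its first Dirichlet eigenvalue, and let $\varphi\in C^\infty(\overline\OO)$ be the positive normalized eigenfunction. The time $t>0$ is fixed.

\subsection{The orders are sharp}

\begin{proposition}\label{sharp}
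Let $g=\operatorname{diag}(1,1+\frac12\cos2\pi y_1)$ and $Q=\cos2\pi y_2$. For both correctors, each $N\geqslant1$, and all sufficiently small $\e$, we have, with some $c=c(N,t)>0$,
\[
\|(E_\e(t)-\mathcal E_N(t))\varphi\|\geqslant c\e^2,\qquad\|(E_\e(t)-\mathcal E_N(t))\varphi\|_{H^1}\geqslant c\e .
\]
\end{proposition}

\begin{proof}
The columns of $g$ are divergence free. So $\chi=0$, $J=I$, $M=0$, and $Z=-R_0T$. Let $\mathcal V$ be the space of real smooth periodic functions of the form $\alpha(y_1)\cos2\pi y_2$. Both $A$ and $A^0$ are bijections of $\mathcal V$, and $A-A^0$ acts in $\mathcal V$ as multiplication by $2\pi^2\cos2\pi y_1$. Hence the operator $K=(I-(A^0)^{-1}A)^{N-1}A^{-1}$ is injective in $\mathcal V$. It is also symmetric. Put $\psi=KQ\ne0$ and $h=\psi^\e\varphi$. Then $\|h\|\leqslant C$ and $\|h\|_{H^{-1}}\leqslant C\e$.

Fix $\zeta\in\gamma$. For $\xi\in\mathcal V$ we have $L(\e^2\xi^\e\varphi)=(A\xi)^\e\varphi+O(\e^2)$ in $H^{-1}$, because the periodic factors in the terms of order $\e$ have zero mean. The same is true for $L_0$ and $A^0$. Consequently,
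\[
v:=Z^{N-1}R_\e h=\e^2(K\psi)^\e\varphi+O(\e^2)\quad\text{in }H^1_0 .
\]
The function $T\varphi=Q^\e\varphi-\frac12\cos(2\pi x_1/\e)\,\partial_2^2\varphi$ is $O(\e)$ in $H^{-1}$, and $\overline{QK\psi}=\overline{\psi^2}$. Therefore
\[
\e^{-2}(Z^NR_\e h,\varphi)=-\e^{-2}(\lambda_1-\zeta)^{-1}(v,T\varphi)\longrightarrow-(\lambda_1-\zeta)^{-1}\overline{\psi^2}.
\]
The left-hand side equals $\e^{-2}(h,(Z^NR_\e)(\zeta^*)\varphi)$, so by \eqref{res1} it is bounded uniformly in $\e$ and $\zeta$. By dominated convergence,
$\e^{-2}(h,(E_\e(t)-\mathcal E_N(t))\varphi)\to-e^{-\lambda_1t}\,\overline{\psi^2}\ne0$.
Both inequalities now follow from the bounds for $h$.
\end{proof}

\subsection{The boundary layers are necessary}

\begin{proposition}\label{need}
Let $g=\operatorname{diag}(\alpha(y_1),\alpha(y_1)^{-1})$ and $Q=0$. Here $\alpha>0$ is smooth and periodic, $\overline{\alpha^{-1}}=1$, and $\alpha=2$ on an interval. Put $u_0=E_0(t)\varphi$ and $F=S_\e\DD Pu_0$. For any family $w_\e\in L_2(\OO)$ with $\Delta w_\e$ bounded in $H^{-1}(\OO)$, we have
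\[
\liminf_{\e\to0}\ \e^{-3/2}\|E_\e(t)\varphi-u_0-\e\chi^\e F-\e w_\e\|>0 .
\]
\end{proposition}

\begin{proof}
Here $\chi_0=\chi_2=0$ and $\chi_1=\chi_1(y_1)$ is not constant. Suppose that the limit along some sequence is zero. Up to a term bounded in $H^1_0$, the function $w_\e$ is equal to a harmonic function $h_\e$. By Theorem~\ref{thA}, $\e^{-1}(E_\e(t)\varphi-J_Du_0)$ is also bounded in $H^1_0$. Functions bounded in $H^1_0$ have $L_2$-norm $O(\e)$ in the boundary strip of width $R\e$. So, for each $R$, the norm of $\Theta_DF+h_\e$ in this strip is $o(\e^{1/2})$.

By the Fubini theorem, along a subsequence and for a.e. $x\in\partial\OO$, the functions $y\mapsto(\Theta_DF+h_\e)(x+\e y)$ tend to zero locally in $L_2$. Fix such a point $x$ with $\nu_1(x)\nu_2(x)\ne0$. Then $F_1(x+\e y)\to\partial_1u_0(x)\ne0$. We may assume that $x/\e$ converges modulo $\mathbb Z^2$. By Lemma~\ref{layer}, after lattice translations and along a further subsequence, the rescaled blocks $(\Theta_D)_1$ converge weakly in $H^1_{\rm loc}$. The limit $\Theta$ solves $A\Theta=0$ in a half-plane with normal $\nu(x)$, equals $\chi_1$ on its boundary, and has bounded $L_2$-norms on unit balls. It is also harmonic, being a limit of harmonic functions.

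In a strip where $\alpha=2$, the two equations give $\partial_1^2\Theta=\partial_2^2\Theta=0$. By analyticity, $\Theta$ is a polynomial, and so it is constant. But $\chi_1$ is not constant on the boundary line, since $\nu_2(x)\ne0$. This is a contradiction.
\end{proof}

\section*{Appendix}

\section{The properties of the boundary layers}\label{s6}

We work in the variable $y=x/\e$. Now $\cD$ is a half-space, the domain $\e^{-1}\OO$, or a ball of radius $r_0/\e$. In each case, the complement of $\cD$ fills a fixed fraction of every ball centered outside $\cD$. So the Friedrichs inequality holds in such balls for functions vanishing outside $\cD$. For real cut-off functions $\theta$ we have
\[
c\|\nabla(\theta w)\|^2\leqslant\mathfrak a[\theta w,\theta w]\leqslant\operatorname{Re}\mathfrak a[w,\theta^2w]+C\|w\nabla\theta\|^2 ,
\]
which gives the Caccioppoli inequality. By $\dot H^1_0(\cD)$ we denote the completion of $C_0^\infty(\cD)$ in the norm $\|\nabla w\|$. Its elements are extended by zero.

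\subsection{The Lipschitz estimate}
The following estimate goes back to \cite{AL}; for measurable coefficients, see \cite{Sh}. Our ellipticity condition is weaker than in those papers, so we include a proof. It follows the scheme of \cite{ASm,ASh}.

\begin{lemma}\label{lip}
Let $w\in H^1(B(y,R))$ vanish outside $\cD$, and let $Aw=0$ in $\cD\cap B(y,R)$. Then
\[
r^{-d/2}\|\nabla w\|_{L_2(B(y,r))}\leqslant CR^{-d/2}\|\nabla w\|_{L_2(B(y,R))},\qquad1\leqslant r\leqslant R .
\]
If $g$ is H\"older continuous, this holds for $0<r\leqslant R$.
\end{lemma}

\begin{proof}
The last assertion follows from the first one and the Schauder estimates. It suffices to consider the cases $y\in\partial\cD$ and $B(y,R)\subset\cD$. We treat $y=0\in\partial\cD$. The interior case is the same, with balls in place of half-balls, affine functions in place of $\xi\ell$ below, and $w$ taken modulo constants.

For a half-space, put $\e=0$ in this proof. Otherwise we may assume that $\e R\leqslant c_1$ with a small $c_1$, since $w=0$ if $R>\operatorname{diam}\cD$. Fix a large $r_*$. Denote
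\[
\ell(y)=\min\{y\cdot\nu,0\},\qquad[w]_r=r^{-1-d/2}\|w\|_{L_2(B(0,r))},\qquad E(r)=\min_{\xi\in\mathbb C^n}[w-\xi\ell]_r,
\]
where $\nu$ is the normal at $0$. Let $r_*\leqslant r\leqslant R/4$, and put $\theta=r^{-1}+\e r$.

For $\psi\in C_0^\infty(\cD\cap B(0,2r))$, we test the equation with $\psi+\sum_{k\geqslant1}\chi_k\partial_k\psi$ and use \eqref{flux}. This gives
\[
|\mathfrak a^0[w,\psi]|\leqslant Cr^{d/2}\|\nabla w\|_{L_2(B(0,2r))}\|\nabla^2\psi\|_{L_\infty}.
\]
Normalize $[w]_{4r}=1$, rescale $B(0,r)$ to the unit ball, and replace $w$ by $w(\cdot+C\theta\nu)$. The shift changes $w$ by $O(\theta)$ in $L_2(B(0,2))$. Now $w$ is bounded in $H^1(B(0,2))$ and vanishes there for $y\cdot\nu>0$. Fix a smooth domain $V$ lying between the half-balls $\{y\cdot\nu<0\}\cap B(0,s)$ with $s=1$ and $s=3/2$. Then $|\mathfrak a^0[w,\psi]|\leqslant C\theta\|\nabla^2\psi\|_{L_\infty}$ for $\psi$ supported in $V$ at distance at least $C\theta$ from $\partial V$.

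Let $A^0w^0=0$ in $V$ and $w-w^0\in H^1_0(V)$. For smooth $h$, solve $A^0\psi=h$ with $\psi\in H^1_0(V)$. Cutting off $\psi$ at distance $s=\theta^{2/3}$ from $\partial V$, we obtain
\[
|(w-w^0,h)_{L_2(V)}|=|\mathfrak a^0[w,\psi]|\leqslant C(s^{1/2}+\theta s^{-1})\|\psi\|_{C^2}\leqslant C\theta^{1/3}\|h\|_{H^d(V)}.
\]
Interpolation with $\|w-w^0\|_{H^1}\leqslant C$ gives $\|w-w^0\|_{L_2(V)}\leqslant C\theta^\kappa$, where $\kappa=1/(3d+3)$.

The functions $w^0-\xi\ell$ solve a strongly elliptic system with constant coefficients and vanish on the flat part of $\partial V$. So their $C^2$-norms near $0$ are controlled by their $L_2$-norms in the unit half-ball. Returning to the original scale, for a small fixed $\tau$ we get
\[
E(\tau r)\leqslant\tfrac12E(r)+C(r^{-1}+\e r)^\kappa[w]_{4r}.
\]
The minimizers $\xi_r$ satisfy $|\xi_{\tau r}-\xi_r|\leqslant CE(r)$, and $[w]_r\leqslant E(r)+C|\xi_r|$. Put $W=\max_{r_*\leqslant r\leqslant R}[w]_r$. Summing over $r=\tau^kR/4\geqslant r_*$, we find\[
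W\leqslant C[w]_R+C(r_*^{-1}+c_1)^\kappa W .
\]
For suitable $r_*$ and $c_1$, this gives $W\leqslant C[w]_R$. It remains to apply the Caccioppoli and Friedrichs inequalities.
\end{proof}

\begin{lemma}\label{decay}
Let $z\in\partial\cD$, $w\in\dot H^1_0(\cD)$, and $Aw=0$ in $\cD\setminus\overline{B(z,r)}$. Let $R=|y-z|\geqslant8\max\{r,s\}$, where $r,s\geqslant1$, or $r,s>0$ if $g$ is H\"older continuous. Then
\[
s^{-d/2}\|\nabla w\|_{L_2(B(y,s))}\leqslant Cr^{d/2}R^{-d}\|\nabla w\| .
\]
\end{lemma}

\begin{proof}
Let $h\in L_2$ be supported in $B(y,R/4)$. Define $v\in\dot H^1_0(\cD)$ by $\mathfrak a[\cdot,v]=(\nabla\cdot,h)$. Take a cut-off function $\theta$ supported in $B(z,2r)$ and equal to $1$ in $B(z,3r/2)$. By the Friedrichs inequality and Lemma~\ref{lip} for $v$,
\[
|(\nabla w,h)|=|\mathfrak a[w,\theta v]|\leqslant C\|\nabla w\|\,\|\nabla v\|_{L_2(B(z,2r))}\leqslant C(r/R)^{d/2}\|\nabla w\|\,\|h\| .
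\]
This bounds $\nabla w$ in $L_2(B(y,R/4))$. Now apply Lemma~\ref{lip} to $w$.
\end{proof}

\subsection{Proof of Lemma~\ref{layer}}
Uniqueness follows from Lemma~\ref{lip} and the Caccioppoli inequality, on letting $R\to\infty$.

Take a maximal $1$-separated set $\{z_i\}\subset\partial\cD$. Take functions $\theta_i\in C_0^\infty(B(z_i,2))$, uniformly bounded in $C^1$, whose sum equals $1$ near $\partial\cD$. Let $w_i\in\dot H^1_0(\cD)$ solve $A(w_i+\theta_i\chi)=0$ in $\cD$. Then $\|\nabla w_i\|\leqslant C$. With $R=|y-z_i|$, Lemma~\ref{decay} gives
\[
\|\nabla w_i\|_{L_2(B(y,1))}\leqslant C(1+R)^{-d}.
\]

A point $y\in\cD$ can be joined to the complement of $\cD$ by a curve of length at most $C\delta(y)$ which stays at distance at least $cR$ from $z_i$. If $\delta(y)\leqslant R/2$, take the segment to a nearest boundary point. Otherwise, move radially to the sphere $\partial B(z_i,cR)$, and then along it to the point $z_i+cR\nu(z_i)\notin\cD$. The Poincar\'e inequality in a chain of unit balls along this curve yields
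\[
\|w_i\|_{L_2(B(y,1))}\leqslant C(1+\delta(y))(1+R)^{-d}.
\]
We have $\sum_i(1+|y-z_i|)^{-d}\leqslant C(1+\delta(y))^{-1}$. So the function equal to $\sum_i(w_i+\theta_i\chi)$ in $\cD$ and to $\chi$ outside $\cD$ is the required $\Theta$.

For H\"older $g$ and $k\geqslant1$, the functions $\chi_k$ and $X_k[\cD]$ solve $Aw=\sum_{j\geqslant1}\partial_jG_{jk}$, in $\R^d$ and in $\cD$, respectively. The pointwise bounds follow from the Schauder estimates in unit balls, applied to these functions and, away from $\partial\cD$, to $\Theta_k$.\qed

\subsection{Proof of Lemma~\ref{compare}}
We may assume that $\e$ is small. Place the origin at $x_0/\e$, and put $\nu=\nu(x_0)$. In the variable $y$, we have to show that
\begin{equation}\label{goal}
|e(y)|\leqslant C\e^{1/2}(1+|y|),\qquad\|\nabla e\|^2_{L_2(B(0,R))}\leqslant C(R)\e .
\end{equation}
Let $\cD$ be the ball of radius $r_0/\e$ centered at $-(r_0/\e+\e/(4r_0))\nu$. It lies in $\e^{-1}\OO$ and in $\e^{-1}H(x_0)$, so $Ae=0$ in $\cD$. A point $y\notin\cD$ satisfies $y\cdot\nu\geqslant-C\e(1+|y|^2)$. By the exterior ball condition, it is within distance $C\e(1+|y|^2)$ of the complement of each of these two domains. The blocks of both correctors that enter $e$ are bounded and Lipschitz. Hence
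\begin{equation}\label{outside}
|e(y)|\leqslant C\min\{1,\e(1+|y|^2)\}\leqslant C\e^{1/2}(1+|y|),\qquad y\notin\cD .
\end{equation}

For $y\in\cD$, put $r=\dist(y,\partial\cD)$. We use the Poisson kernel bound (cf.~\cite{AL})
\begin{equation}\label{poisson}
|e(y)|\leqslant C\int_{\partial\cD}r|y-z|^{-d}|e(z)|\,dS(z).
\end{equation}
To check it, take $h\in L_2$ supported in $B(y,r/2)$, and solve $Aw=h$ with $w\in H^1_0(\cD)$. Then $\|\nabla w\|\leqslant Cr\|h\|$. Lemma~\ref{lip} (for $|y-z|\leqslant Cr$) and Lemma~\ref{decay} (for the other $z$) give $|\nabla w(z)|\leqslant Cr^{d/2+1}|y-z|^{-d}\|h\|$ on $\partial\cD$. By the Green formula, $r^{-d/2}\|e\|_{L_2(B(y,r/2))}$ is bounded by the right-hand side of \eqref{poisson}. This quantity controls $|e(y)|$, by the Caccioppoli inequality and Lemma~\ref{lip}.

By \eqref{outside}, the set $|z|\leqslant2(1+|y|)$ contributes at most $C\e^{1/2}(1+|y|)$ to \eqref{poisson}. Since $r\leqslant|y|$, the rest of $\partial\cD$ contributes at most
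\[
C|y|\sum_{k\geqslant0}2^{-k}\min\{1,4^k\e\}\leqslant C\e^{1/2}|y| .
\]
This proves the first inequality in \eqref{goal}.

For the second one, we work in $B(0,2R)$ and let the constants depend on $R$. Choose a function $\theta$ of $y\cdot\nu$ which vanishes outside $\cD$, equals $1$ for $y\cdot\nu\leqslant-C\e$, and satisfies $|\nabla\theta|\leqslant C/\e$. The function $e'=(1-\theta)e$ is supported in a slab of width $C\e$. In this slab $|e|\leqslant C\e$, so $\nabla e'$ is bounded and $\|\nabla e'\|^2_{L_2(B(0,2R))}\leqslant C\e$. Test the equation $A(\theta e)=-Ae'$ with $\phi^2\theta e$, where $\phi\in C_0^\infty(B(0,2R))$ equals $1$ in $B(0,R)$. We get
\[
\|\nabla(\phi\theta e)\|^2\leqslant C\bigl(\|\nabla e'\|_{L_2(B(0,2R))}^2+\|e\|^2_{L_2(B(0,2R))}\bigr)\leqslant C\e .
\]
This completes the proof.\qed

\subsection{Proof of Lemma~\ref{interior}}
By scaling, let $\e=1$. Denote $\widetilde w=S_1w$. As in \cite{MoSt}, we use the differences $\Delta_kw=w(\cdot+\mathbf e_k)-w$, where $\mathbf e_k$ are the coordinate vectors. They are again solutions. Two applications of the Caccioppoli inequality give
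\begin{equation}\label{diff}
\|\nabla\Delta_kw\|_{L_2(B(x,3r/2))}\leqslant Cr^{-2}\|w\|_{L_2(B(x,2r))}.
\end{equation}
Fix a cell $y_0+\Omega$ meeting $B(x,r)$. Put $K=y_0+8\Omega$ and $\tau=\sum_k\|\nabla\Delta_kw\|_{L_2(K)}$. We have $\partial_k\widetilde w=\mathsf s_k*\Delta_kw$, where $\mathsf s_k(y)=1_{(0,1)}(y_k)\prod_{j\ne k}(1-|y_j|)_+$. Hence $|\nabla^2\widetilde w|\leqslant C\tau$ in the cell.

Put $\xi_k=\partial_k\widetilde w(y_0)$ and $v=w-\sum_{k=1}^d(y_k+\chi_k)\xi_k$. Then $Av=0$ and $\Delta_kv=\Delta_kw-\xi_k$. Since $\xi_k$ is a weighted mean of $\Delta_kw$, the Poincar\'e inequality gives $\|\Delta_kv\|_{H^1(K)}\leqslant C\tau$. The lattice shifts of $\mathsf s$ sum to $1$. So the periodic function
\[
v^\sharp(y)=\sum_{p\in\mathbb Z^d}\mathsf s(y+p-y_0)\,v(y+p)
\]
satisfies $\|v^\sharp-v\|_{H^1(y_0+2\Omega)}\leqslant C\tau$. Let $\psi=\mathsf s(\cdot-y_0)(v^\sharp-\overline{v^\sharp})$. Then $\mathfrak a[v^\sharp,\psi]$ equals the energy of $v^\sharp$ on the torus. Therefore
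\[
c\|\nabla v^\sharp\|^2_{L_2(\Omega)}\leqslant\mathfrak a[v^\sharp,\psi]=\mathfrak a[v^\sharp-v,\psi]\leqslant C\tau\|\nabla v^\sharp\|_{L_2(\Omega)}.
\]
It follows that $\|\nabla v\|_{L_2(y_0+\Omega)}\leqslant C\tau$. Since $|\partial_k\widetilde w-\xi_k|\leqslant C\tau$ in the cell, we obtain $\|\nabla w-\nabla_1\widetilde w\|_{L_2(y_0+\Omega)}\leqslant C\tau$. It remains to sum the squares over the cells and use \eqref{diff}.\qed

\begin{thebibliography}{AKMP}

\bibitem[AHKM]{AHKM} S.~Armstrong, A.~Hannukainen, T.~Kuusi, J.-C.~Mourrat, \emph{An iterative method for elliptic problems with rapidly oscillating coefficients}, ESAIM Math. Model. Numer. Anal. \textbf{55} (2021).

\bibitem[AKMP]{AKMP} S.~Armstrong, T.~Kuusi, J.-C.~Mourrat, C.~Prange, \emph{Quantitative analysis of boundary layers in periodic homogenization}, Arch. Ration. Mech. Anal. \textbf{226} (2017).

\bibitem[ASh]{ASh} S.~Armstrong, Z.~Shen, \emph{Lipschitz estimates in almost-periodic homogenization}, Comm. Pure Appl. Math. \textbf{69} (2016).

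\bibitem[ASm]{ASm} S.~Armstrong, C.~Smart, \emph{Quantitative stochastic homogenization of convex integral functionals}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{49} (2016).

\bibitem[AL]{AL} M.~Avellaneda, F.~Lin, \emph{Compactness methods in the theory of homogenization}, Comm. Pure Appl. Math. \textbf{40} (1987).

\bibitem[BSu]{BSu} M.~Sh.~Birman, T.~A.~Suslina, \emph{Homogenization with corrector term for periodic elliptic differential operators}, Algebra i Analiz \textbf{17} (2005), no.~6.

\bibitem[GM]{GM} D.~G\'erard-Varet, N.~Masmoudi, \emph{Homogenization and boundary layers}, Acta Math. \textbf{209} (2012).

\bibitem[KLS]{KLS} C.~Kenig, F.~Lin, Z.~Shen, \emph{Estimates of eigenvalues and eigenfunctions in periodic homogenization}, J. Eur. Math. Soc. \textbf{15} (2013).

\bibitem[M]{M} Yu.~M.~Meshkova, \emph{Homogenization of periodic parabolic systems in the $L_2(\R^d)$-norm with the corrector taken into account}, arXiv:2002.02478.

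\bibitem[MSu1]{MSu} Yu.~M.~Meshkova, T.~A.~Suslina, \emph{Homogenization of the first initial boundary-value problem for parabolic systems: operator error estimates}, arXiv:1801.05035.

\bibitem[MSu2]{MSu2} Yu.~M.~Meshkova, T.~A.~Suslina, \emph{Homogenization of the Dirichlet problem for elliptic systems: Two-parametric error estimates}, arXiv:1702.00550.

\bibitem[MoSt]{MoSt} J.~Moser, M.~Struwe, \emph{On a Liouville-type theorem for linear and nonlinear elliptic differential equations on a torus}, Bol. Soc. Brasil. Mat. \textbf{23} (1992).

\bibitem[MV]{MV} S.~Moskow, M.~Vogelius, \emph{First-order corrections to the homogenised eigenvalues of a periodic composite medium. A convergence proof}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{127} (1997).

\bibitem[Pas]{Pas} S.~E.~Pastukhova, \emph{$L^2$-estimates for homogenization of elliptic operators}, J. Math. Sci. \textbf{244} (2020).

\bibitem[P]{P} C.~Prange, \emph{Asymptotic analysis of boundary layer correctors in periodic homogenization}, SIAM J. Math. Anal. \textbf{45} (2013).

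\bibitem[Se]{Se} N.~N.~Senik, \emph{Homogenization for non-self-adjoint periodic elliptic operators on an infinite cylinder}, SIAM J. Math. Anal. \textbf{49} (2017).

\bibitem[Sh]{Sh} Z.~Shen, \emph{Boundary estimates in elliptic homogenization}, Anal. PDE \textbf{10} (2017).

\bibitem[ShZ]{ShZ} Z.~Shen, J.~Zhuge, \emph{Boundary layers in periodic homogenization of Neumann problems}, Comm. Pure Appl. Math. \textbf{71} (2018).

\bibitem[Su]{Su} T.~A.~Suslina, \emph{Homogenization of a periodic parabolic Cauchy problem in the Sobolev space $H^1(\R^d)$}, Math. Model. Nat. Phenom. \textbf{5} (2010).

\bibitem[V]{V} E.~S.~Vasilevskaya, \emph{A periodic parabolic Cauchy problem: homogenization with corrector}, Algebra i Analiz \textbf{21} (2009), no.~1.

\bibitem[W]{W} W.~Wang, \emph{Sharp convergence rates for parabolic Green's functions in time-independent periodic homogenization}, arXiv:2606.12101.

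\bibitem[Xu]{Xu} Q.~Xu, \emph{Uniform regularity estimates in homogenization theory of elliptic system with lower order terms}, J. Math. Anal. Appl. \textbf{438} (2016).

\bibitem[Z]{Z} J.~Zhuge, \emph{First-order expansions for eigenvalues and eigenfunctions in periodic homogenization}, arXiv:1804.10739.

\end{thebibliography}

\end{document}
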